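\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Distinct multiples beyond the second moment]{Optimal bounds for matching integers to distinct multiples beyond the second moment range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a set of $m$ pairwise coprime positive integers with $\max A\ge k^{300}$, and let $I$ be an interval of length $k\max A$. We prove that if $m\le k^{1+1/400}$, then every element of $A$ can be given $(\frac12-o(1))k$ of its multiples in $I$, with no multiple used twice. The constant $\frac12$ is optimal whenever $m/k\to\infty$, which is the range where the second moment method gives only $o(k)$. This settles the Erd\H{o}s--Selfridge problem asymptotically for large primes in this range. It also gives a sharp sum-difference inequality of arithmetic Kakeya type, with fewer slopes than points by a fixed power. In addition we show that pairwise coprime sets with $\max A\ge m^{3m}$ have distinct multiples in every interval of length $\lceil m^{0.2873}\rceil\max A$, for large $m$.
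\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $A$ be a set of $m$ positive integers, let $k$ be a positive integer, and let $I$ be an interval of length $k\max A$, by which we always mean a set of $k\max A$ consecutive integers. Each $a\in A$ has at least $k$ multiples in $I$. We study how many of them each $a$ can keep for itself.

For a single multiple this question goes back to Erd\H{o}s and Sur\'anyi \cite{ErdosSuranyi}. Erd\H{o}s and Selfridge \cite{Erdos78} asked how few multiples $I$ can contain altogether when $A$ consists of primes. Van Doorn, Li and Tang \cite{DLT} recently solved the matching problem for $k=2$: one can always match $\min(m,\lceil2\sqrt m\,\rceil)$ elements to distinct multiples, and in general no more. They leave open what happens from length $3\max A$ onwards. Here Ruzsa \cite{Ruzsa} showed that the number of multiples can be smaller than $m$ by a power for every fixed $k$. Green and Ruzsa \cite{GreenRuzsa} proved that this power tends to $0$ as $k\to\infty$ if and only if the arithmetic Kakeya conjecture of Katz and Tao \cite{KatzTao} is true.

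It is therefore natural to let $k$ grow with $m$. If no two elements of $A$ have more than one common multiple in $I$, the Cauchy--Schwarz inequality shows that $I$ contains at least
\begin{equation}\label{eq:CS}
\frac{k^2m}{k+m-1}
\end{equation}
multiples. This has the optimal order $km$ when $m=O(k)$, but it never exceeds $k^2$. Getting past this barrier is a known difficulty. For example, Green \cite{Green} asks whether one residue class modulo each prime near $N^{0.51}$ must cover $N^{1-o(1)}$ integers up to $N$, which is a case with $m\approx k^{1.04}$. If only one multiple per element is wanted, then \eqref{eq:CS} shows that $k\approx m^{1/2}$ is enough. For the primes up to $n$, a case raised by Erd\H{o}s and Pomerance \cite{ErdosPomerance}, Chen and Korsky \cite{ChenKorsky} have lowered the exponent from $1/2$ to $1/3$.

In this paper we pass the barrier $m\approx k$ by a power of $k$, with the optimal constant, for all pairwise coprime sets in which $\max A$ is at least a fixed power of $k$. The number of multiples per element does not decay as \eqref{eq:CS} would allow, but stays at $(\frac12-o(1))k$ or more. We know of no earlier lower bound of order $km$ that holds in every interval for such sets when $m/k\to\infty$. For much larger $\max A$ we also take the exponent for a single multiple below $1/3$.

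These results fall short of the main conjectures in the area. We do not improve any exponent for fixed $k$. Moreover, our proofs need $\max A$ to be large, so they apply neither to Green's question nor to that of Erd\H{o}s and Pomerance.

\subsection{Method and attribution}

If many multiples coincide, we find $54$ progressions of multiples that are all met by many others. Because the elements of $A$ are large, this configuration can be lifted to the plane. The lifting uses Cramer's rule, in the spirit of the rectification principles of Bilu, Lev and Ruzsa \cite{BLR}. The determinant method of Bombieri and Pila \cite{BombieriPila}, in the $p$-adic form due to Heath-Brown \cite{HeathBrown}, then shows that many of the residue classes involved are reductions of a single rational number. Such classes essentially cannot meet three at a time, and this is the source of the constant $\frac12$.

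Geometrically, these classes correspond to the tangents of a parabola. This is the standard small Kakeya set, and it also underlies the construction in \cite[Section~5]{GreenRuzsa}. For related structural results on point sets in which many pairs determine few directions, see Solymosi \cite{Solymosi}.

This paper was written by an AI system, and its proofs have not been formally verified.

\subsection{Paper organization}

Section~\ref{sec:statement} contains the statements and reduces the main theorem to two estimates for unions of progressions. These are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:single} treats the problem of finding a single multiple for each element.

\section{Statement and deduction of the main results}\label{sec:statement}

Let $h(m,k)$ be the largest integer $h$ with the following property. For every set $A$ of $m$ pairwise coprime positive integers with $\max A\ge k^{300}$, and every interval $I$ of length $k\max A$, there are pairwise disjoint sets $B_a\subseteq I$ $(a\in A)$ such that $B_a$ consists of $h$ multiples of $a$.

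\begin{theorem}\label{thm:main}
If $k$ is sufficiently large and $m\le k^{1+1/400}$, then
\[
\frac k2-k^{0.9998}\le h(m,k)\le\frac k2+\frac{k^2}{m}.
\]
In particular, $h(m,k)=(\frac12+o(1))k$ in this range whenever $m/k\to\infty$.
\end{theorem}

\begin{remark}
The upper bound is also attained by sets of primes; see Remark~\ref{rem:primes}. So if $m/k\to\infty$ and $m\le k^{1+1/400}$, then the least possible number of multiples of $m$ primes $p_1<\dots<p_m$ with $p_m\ge k^{300}$ in an interval of length $kp_m$ is $(\frac12+o(1))km$.
\end{remark}

For a finite set $G\subseteq\ZZ^2$ write
\[
\pi_t(G):=\{u+tv:(u,v)\in G\},\qquad \pi_\infty(G):=\{v:(u,v)\in G\}.
\]
The arithmetic Kakeya conjecture says that for every $\epsilon>0$ there is a $k$ such that $|\pi_\infty(G)|\le\max_{1\le t\le k}|\pi_t(G)|^{1+\epsilon}$ for all $G$. When $k$ is allowed to depend on $G$, we obtain the exponent $1$ and the best constant. No hypothesis on the size of the coordinates is needed here.

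\begin{corollary}\label{cor:projections}
If $k$ is sufficiently large and $|\pi_\infty(G)|\le k^{1+1/400}$, then
\[
\frac1k\sum_{t=1}^k|\pi_t(G)|\ge\Bigl(\frac12-k^{-0.0002}\Bigr)|\pi_\infty(G)|.
\]
\end{corollary}

Our second theorem concerns one multiple per element.

\begin{theorem}\label{thm:single}
Let $m$ be sufficiently large, and let $A$ be a set of $m$ pairwise coprime positive integers with $\max A\ge m^{3m}$. Then every interval of length $\lceil m^{0.2873}\rceil\max A$ contains distinct multiples of all the elements of $A$.
\end{theorem}

Given $A$ and $I$, and a subset $S\subseteq A$, let $\Gamma(S)$ be the set of integers in $I$ that are divisible by an element of $S$. For the upper bound in Theorem~\ref{thm:main} we construct in Theorem~\ref{thm:upper} an admissible set $A$ and an interval $I$ with
\begin{equation}\label{eq:upper}
|\Gamma(A)|\le\frac{km}2+k^2.
\end{equation}
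This is enough, because $m\,h(m,k)\le|\Gamma(A)|$.

For the lower bound, put $P:=\max A$ and $A':=\{a\in A:a\ge P/k^2\}$. We prove in Theorem~\ref{thm:lower} that
\begin{equation}\label{eq:lower}
|\Gamma(S)|\ge\Bigl(\frac k2-2k^{1-1/4000}\Bigr)|S|\qquad\text{for all }S\subseteq A'.
\end{equation}
Let $h:=\lfloor k/2-2k^{1-1/4000}\rfloor$, so that $h\ge k/2-k^{0.9998}$ for large $k$. Replace each $a\in A'$ by $h$ copies, and join each copy to the multiples of $a$ in $I$. By \eqref{eq:lower} and Hall's theorem, some matching covers all the copies. This gives the sets $B_a$ for $a\in A'$. Every other element of $A$ has at least $k^3\ge hm$ multiples in $I$, so the remaining sets can be chosen greedily.

Corollary~\ref{cor:projections} follows by keeping one point of $G$ for each element of $\pi_\infty(G)$, and applying Theorem~\ref{thm:main} to the set $A$ provided by Lemma~\ref{lem:embed} below.

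\section{The upper bound}\label{sec:upper}

We first turn a planar set into a set of integers. The argument is a variant of the proof of \cite[Proposition~4.1]{GreenRuzsa}.

\begin{lemma}\label{lem:embed}
Let $G=\{(u_i,v_i):1\le i\le m\}\subseteq\ZZ^2$, where the $v_i$ are distinct, and let $k\ge1$. Then there are a set $A$ of $m$ pairwise coprime integers, as large as we please, and an interval $I$ of length $k\max A$ such that $|\Gamma(A)|=\sum_{t=1}^k|\pi_t(G)|$.
\end{lemma}

\begin{proof}
Let $D:=\prod_{i<j}|v_i-v_j|$, let $M\equiv1\pmod D$ be large, and put $a_i:=M+Dv_i$. A prime dividing $a_i$ and $a_j$ for some $i\ne j$ divides $D(v_i-v_j)$, and hence divides $D$. Since $a_i\equiv1\pmod D$, there is no such prime.

By the Chinese Remainder Theorem there is an $x$ with $a_i\mid x+Du_i$ for all $i$. The multiples of $a_i$ are then the numbers
\[
x+tM+D(u_i+tv_i)\qquad(t\in\ZZ).
\]
Let $I$ be the interval of length $k\max A$ that starts at $x+\lfloor M/2\rfloor$. Suppose that $M/D$ is large in terms of $G$ and $k$. Then such a number lies in $I$ exactly when $1\le t\le k$. Moreover, two of these numbers in $I$ are equal exactly when they have the same $t$ and the same value of $u_i+tv_i$.
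\end{proof}

\begin{theorem}\label{thm:upper}
For all positive integers $m$ and $k$ there are a set $A$ of $m$ pairwise coprime integers, as large as we please, and an interval of length $k\max A$ for which \eqref{eq:upper} holds.
\end{theorem}

\begin{proof}
Let $G:=\{(y^2,-y):1-\lfloor m/2\rfloor\le y\le\lceil m/2\rceil\}$, and let $1\le t\le k$. The value $y^2-ty$ is determined by $|2y-t|$, which is at most $m+k-1$ and has the same parity as $t$. Hence
\[
|\pi_t(G)|\le\frac{m+k+1}2\le\frac m2+k,
\]
and Lemma~\ref{lem:embed} gives the result.
\end{proof}

\begin{remark}\label{rem:primes}
The proof of Lemma~\ref{lem:embed} only needs the numbers $M+Dv_i$ to be pairwise coprime, with $M/D$ large. We may therefore take them to be primes near the end of a very long progression of primes, which exists by the theorem of Green and Tao \cite{GreenTao}.
\end{remark}

\begin{remark}
Some restriction on $m$ is necessary in Theorem~\ref{thm:main}. With $G$ as above and $K$ large, apply Lemma~\ref{lem:embed} to $\{g+Kg':g,g'\in G\}$. This gives $h(m^2,k)\le k(\frac12+\frac km)^2$. So the exponent $1+1/400$ cannot be replaced by any number greater than $2$.
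\end{remark}

\section{The lower bound}\label{sec:lower}

After translating $I$ to $[1,kP]$, inequality \eqref{eq:lower} follows from the next theorem.

\begin{theorem}\label{thm:lower}
Let $k$ be sufficiently large and $P\ge k^{300}$. Let $S$ be a set of at most $k^{1+1/400}$ pairwise coprime integers in $[P/k^2,P]$. For each $a\in S$ let
\[
L_a=\{x_a+sa:1\le s\le k\}\subseteq[1,kP]
\]
be a progression of integers. Then
\[
\Bigl|\bigcup_{a\in S}L_a\Bigr|\ge\Bigl(\frac k2-2k^{1-1/4000}\Bigr)|S|.
\]
\end{theorem}

We keep these hypotheses throughout the section. Two distinct progressions $L_a$ and $L_{a'}$ have at most one common point, because $a$ and $a'$ are coprime and $aa'>kP$.

\subsection{Two general lemmas}

\begin{lemma}\label{lem:lift}
Consider a homogeneous linear system in $\nu$ unknowns whose coefficients are integers of absolute value at most $H$, where $H\ge1$. Suppose that it has an integer solution $z$ whose coordinates $z_i$, for $i$ in some index set $\mathcal J$, are pairwise coprime and greater than $\nu!\,H^\nu$. Then it has integer solutions $\xi$ and $\eta$, with entries of absolute value at most $\nu^3\nu!\,H^\nu$, such that the vectors $(\xi_i,\eta_i)$ for $i\in\mathcal J$ are pairwise linearly independent.
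\end{lemma}

\begin{proof}
By Cramer's rule, the space of rational solutions has a basis of at most $\nu$ integer vectors with entries of absolute value at most $\nu!\,H^\nu$.

Let $i,j\in\mathcal J$ be distinct, and suppose that the $i$th and $j$th coordinates are linearly dependent on this space. Since $z$ is a solution, every solution $\xi$ then satisfies $z_j\xi_i=z_i\xi_j$. For a basis vector this gives $z_i\mid\xi_i$, and so $\xi_i=0$. This contradicts $z_i\ne0$.

Now write $\xi$ and $\eta$ in terms of the basis. The product of $\xi_i\eta_j-\xi_j\eta_i$ over all $i<j$ in $\mathcal J$ is a non-zero polynomial of degree at most $\nu^2$ in the coefficients. It is therefore non-zero for some choice of coefficients from $\{0,1,\dots,\nu^2\}$.
\end{proof}

Bombieri and Pila \cite{BombieriPila} proved that an absolutely irreducible real plane curve of degree $e\ge2$ has $O_{e,\epsilon}(k^{1/e+\epsilon})$ integer points in any square of side $k$, uniformly in its coefficients. We use this in the following form.

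\begin{lemma}\label{lem:BP}
Let $Z$ be a set of at least $k^{0.51}$ integer points in a square of side $k$, where $k$ is sufficiently large. If a non-zero rational polynomial of degree at most $53$ vanishes on $Z$, then some line contains at least $|Z|/106$ points of $Z$.
\end{lemma}

\begin{proof}
Factor the polynomial over $\mathbb C$. A factor that is not proportional to a real polynomial has $O(1)$ real zeros, by B\'ezout's theorem applied to it and its conjugate. The real factors of degree at least $2$ account for $O(k^{0.505})$ points of $Z$. So at least half of $Z$ lies on at most $53$ lines.
\end{proof}

\subsection{Transversals}

Let $a_1,\dots,a_r\in S$ be distinct, where $r\ge2$. We call $d\in S\setminus\{a_1,\dots,a_r\}$ a \emph{transversal} of $(a_1,\dots,a_r)$ if $L_d$ meets each $L_{a_i}$, say in
\[
w_i=x_{a_i}+s_ia_i\qquad(1\le s_i\le k),
\]
and $w_1\ne w_2$. The pair $(s_1,s_2)$ determines two points of $L_d$, so it determines $d$. We now show that the remaining $s_i$ are rational functions of this pair.

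\begin{lemma}\label{lem:model}
Let $3\le r\le54$. For $3\le i\le r$ there are polynomials $\Delta_i,\Phi_i\in\ZZ[s,t]$, of degree $1$ and at most $2$ respectively and with coefficients of size at most $k^{O(1)}$, with the following properties.
\begin{enumerate}
\item[(a)] Every transversal of $(a_1,\dots,a_r)$ satisfies $s_i\,\Delta_i(s_1,s_2)=\Phi_i(s_1,s_2)$.
\item[(b)] For each $i$, at most two transversals have $\Delta_i(s_1,s_2)=0$.
\item[(c)] The functions $1,s,t,\Phi_3/\Delta_3,\dots,\Phi_r/\Delta_r$ are linearly independent over $\QQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a transversal $d$ write $w_i-w_1=b_id$. Then $b_2\ne0$, the numbers $|b_i|$ and $|b_i-b_2|$ are less than $k$, and
\begin{equation}\label{eq:collinear}
b_2(w_i-w_1)=b_i(w_2-w_1)\qquad(3\le i\le r).
\end{equation}
Regard these equations, over all transversals, as a linear system in the $2r$ quantities $x_{a_1},\dots,x_{a_r},a_1,\dots,a_r$. Its coefficients are at most $k^2$ in absolute value, and
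\[
a_i\ge k^{298}>108!\,k^{216}.
\]
Lemma~\ref{lem:lift} therefore gives vectors $X_i,V_i\in\ZZ^2$ of size at most $k^{O(1)}$, with $V_1,\dots,V_r$ pairwise independent, such that \eqref{eq:collinear} remains true for every transversal when each $w_i$ is replaced by $X_i+s_iV_i$.

Put $W:=X_1+sV_1$ and $W':=X_2+tV_2$, and define
\[
\Delta_i(s,t):=\det(W'-W,\,V_i),\qquad \Phi_i(s,t):=\det(W'-W,\,W-X_i).
\]
For a transversal, \eqref{eq:collinear} shows that $\det(W'-W,\,X_i+s_iV_i-W)=0$ at $(s,t)=(s_1,s_2)$. This is (a).

The coefficients of $s$ and $t$ in $\Delta_i$ are both non-zero, so $\Delta_i=0$ is a line on which $s$ is a parameter. On this line $W'-W=\lambda V_i$ for a scalar $\lambda$, and
\[
\Phi_i=\lambda\det(V_i,\,X_1+sV_1-X_i).
\]
The first factor vanishes only where $W=W'$, which is a single point. The second vanishes for a single value of $s$. Thus $\Delta_i$ and $\Phi_i$ have at most two common zeros, and (b) follows from (a).

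In particular, $\Phi_i/\Delta_i$ has a pole along the line $\Delta_i=0$. These lines are distinct, since two of them can meet only where $W=W'$. Hence no $\Phi_i/\Delta_i$ can occur in a linear relation among the functions in (c), and (c) follows.
\end{proof}

\begin{lemma}\label{lem:determinant}
Let $T$ be a set of at least $k^{0.853}$ transversals of $(a_1,\dots,a_{54})$. Then there is a subset $F\subseteq T$ with $|F|\ge k^{0.518}$ whose pairs $(s_1,s_2)$ lie on a line.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:model}. For all but at most $104$ elements of $T$, the product $\prod_i\Delta_i(s_1,s_2)$ is a non-zero integer of size at most $k^{O(1)}$. Such an integer has $O(1)$ prime factors in $[k^{1/6},2k^{1/6}]$. By averaging, there is a prime $q$ in this range that does not divide the product for at least half of the elements of $T$.

Among these elements choose a subset $Z$ on which $(s_1,s_2)$ is constant modulo $q$, with
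\[
|Z|\ge\frac{|T|}{2q^2}\ge k^{0.519}.
\]

\begin{claim}\label{claim:rank}
The vectors $(1,s_1,\dots,s_{54})$ of the elements of $Z$ do not span $\QQ^{55}$.
\end{claim}

\begin{proof}
Take any $55$ of these vectors as the rows of a matrix. Its determinant is an integer of absolute value at most $55!\,k^{54}$.

Let $(\sigma_1,\sigma_2)$ be the pair of a fixed element of $Z$, and put $y_1:=s_1-\sigma_1$ and $y_2:=s_2-\sigma_2$. On $Z$ both $y_1$ and $y_2$ are divisible by $q$, while $\Delta_i(\sigma_1,\sigma_2)$ is not. Expanding $1/\Delta_i$ as a geometric series shows that each column is congruent modulo $q^{330}$ to the values of an integer polynomial in $y_1$ and $y_2$.

Expand the determinant by linearity in the columns. Modulo $q^{330}$ it becomes an integer combination of determinants whose columns are monomials in $y_1$ and $y_2$. If a monomial is repeated, that determinant is zero. Otherwise, since exactly $55$ monomials have degree at most $9$, the degrees add up to at least
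\[
\sum_{j=0}^9j(j+1)=330.
\]
A column of degree $j$ is divisible by $q^j$, so the original determinant is divisible by $q^{330}$. As $q^{330}\ge k^{55}>55!\,k^{54}$, it is zero.
\end{proof}

By Claim~\ref{claim:rank}, some non-trivial relation $\lambda_0+\lambda_1s_1+\dots+\lambda_{54}s_{54}=0$ with rational coefficients holds on $Z$. Substitute $s_i=\Phi_i/\Delta_i$ for $i\ge3$ and multiply by $\Delta_3\cdots\Delta_{54}$. This gives a polynomial in $(s_1,s_2)$ of degree at most $53$ that vanishes on $Z$. It is non-zero by Lemma~\ref{lem:model}(c), so Lemma~\ref{lem:BP} finishes the proof.
\end{proof}

\subsection{Families and their centres}

A \emph{family} is a set $F$ of at least two transversals of a pair $(a_1,a_2)$ whose pairs $(s_1,s_2)$ lie on a line. We regard $a_1$ and $a_2$ as part of the data of the family. Write
\[
(s_1,s_2)=(\sigma_1,\sigma_2)+\tau(u_1,u_2),
\]
where $(\sigma_1,\sigma_2)$ is the pair of one element of $F$ and $(u_1,u_2)$ is a primitive integer vector. Then $|u_1|,|u_2|<k$, and the elements of $F$ give distinct integers $\tau$ that differ from each other by less than $k$. We have
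\[
w_1=C+D\tau,\qquad w_2-w_1=E+B\tau,
\]
where $D=u_1a_1$, $B=u_2a_2-u_1a_1$, and $C,E$ are integers with $|C|,|E|\le kP$. Here $B\ne0$, because $a_1$ and $a_2$ are coprime and greater than $k$. With $N:=BC-DE$ we get
\begin{equation}\label{eq:centre}
Bw_1-N=D(w_2-w_1),\qquad 0<|B|\le2kP,\qquad|N|\le3k^2P^2.
\end{equation}

We call $N/B$ the \emph{centre} of $F$. We say that $a\in S$ is \emph{attached} to $F$ if
\[
\gcd(a,\,Bw-N)\ge a/k\qquad\text{for }w\in L_a.
\]
The left-hand side does not depend on the choice of $w$. Every $d\in F$ is attached to $F$, by \eqref{eq:centre} and the fact that $d\mid w_2-w_1$. So are $a_1$ and $a_2$, because $a_1\mid D$ and $Bw_2-N=u_2a_2(w_2-w_1)$.

\begin{lemma}\label{lem:attach}
Let $F$ be a family and let $a\in S$. If $L_a$ meets $L_d$ for at least $k^{0.51}$ elements $d\in F\setminus\{a\}$, then $a$ is attached to $F$.
\end{lemma}

\begin{proof}
We may assume that $a\notin\{a_1,a_2\}$. The elements $d$ in question are then transversals of $(a_1,a_2,a)$. Apply Lemma~\ref{lem:model} with $r=3$, and express $s_1$ and $s_2$ in terms of $\tau$. By (a) and (b), the points $(\tau,s_3)$ are zeros of the non-zero polynomial $s_3\Delta_3-\Phi_3$, which has degree at most $2$. By Lemma~\ref{lem:BP}, three of them lie on a line.

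Their values of $\tau$ are distinct. We can therefore write these three points as $(\tau_0,\sigma_3)+\rho(g,u)$ with integers $\rho,g,u$, where $1\le g<k$ and one of the points has $\rho=0$. For the three transversals we then have
\[
w_2-w_1=E_0+gB\rho,\qquad w_3-w_1=E_1+B_1\rho,\qquad B_1:=ua-gD,
\]
with fixed integers $E_0$ and $E_1$. All the $w_i$ lie in $[1,kP]$, so $|E_0|,|E_1|\le kP$ and $|gB|,|B_1|\le2kP$.

Each of the three transversals divides its values of $w_2-w_1$ and $w_3-w_1$, and hence divides $gBE_1-B_1E_0$. They are pairwise coprime, and
\[
|gBE_1-B_1E_0|\le4k^2P^2<(P/k^2)^3.
\]
Thus $gBE_1=B_1E_0$. At the point with $\rho=0$, identity \eqref{eq:centre} now gives
\[
g(Bw_3-N)=gDE_0+gBE_1=(gD+B_1)E_0=uaE_0.
\]
Hence $\gcd(a,Bw_3-N)\ge a/g\ge a/k$.
\end{proof}

\begin{lemma}\label{lem:centres}
The following statements hold.
\begin{enumerate}
\item[(a)] At most three elements of $S$ are attached to both of two given families with different centres.
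\item[(b)] For each family, at most ten elements $a\in S$ satisfy $\gcd(a,B)>P^{1/10}$.
\item[(c)] Let $c\in\QQ$. Suppose that each of three distinct elements $a\in S$ is attached to a family with centre $c$ for which $\gcd(a,B)\le P^{1/10}$. If their progressions have a common point $w$, then $w=c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the centres be $N/B$ and $N'/B'$, and let $a$ be attached to both families. Two divisors of $a$ that are at least $a/k$ have greatest common divisor at least $a/k^2$. So $a$ has a divisor of size at least $P/k^4$ that divides
\[
B'(Bw-N)-B(B'w-N')=BN'-B'N.
\]
This integer is non-zero and has absolute value at most $12k^3P^3<(P/k^4)^4$. As the elements of $S$ are pairwise coprime, there are at most three such $a$.

(b) The numbers $\gcd(a,B)$ are pairwise coprime divisors of $B$, and $0<|B|<P^{1.1}$.

(c) Write $c=N_0/B_0$ in lowest terms. For each of the families involved, $Bw-N$ is $B_0w-N_0$ multiplied by a divisor of $B$. So each of the three elements satisfies
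\[
\gcd(a,\,B_0w-N_0)\ge\frac{a}{kP^{1/10}}\ge P^{0.89}.
\]
Hence $B_0w-N_0$ has a divisor of size at least $P^{2.67}$. Since $|B_0w-N_0|\le5k^2P^2<P^{2.67}$, it is zero.
\end{proof}

\subsection{Counting the coincidences}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $n:=|S|$, $U:=\bigcup_{a\in S}L_a$ and $\delta:=1/4000$. If $n\le k$, then $|U|\ge kn-\binom n2\ge kn/2$. So assume that $n>k$.

Define a graph $\mathcal G$ on $S$ as follows. For each $w\in U$, list the $\mu(w)$ elements $a$ with $w\in L_a$ in any order, and join consecutive ones by an edge \emph{at} $w$. Two progressions have at most one common point, so $\mathcal G$ is simple. Each vertex lies on at most two edges at any given point, and so has degree at most $2k$. The number of edges is
\begin{equation}\label{eq:edges}
e(\mathcal G)=\sum_{w\in U}(\mu(w)-1)=kn-|U|.
\end{equation}

\begin{claim}\label{claim:family}
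Every subset $S'\subseteq S$ that spans at least $nk^{1-\delta}$ edges of $\mathcal G$ contains a family of size at least $k^{0.518}$.
\end{claim}

\begin{proof}
We use the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. The degrees in the subgraph induced on $S'$ add up to at least $2nk^{1-\delta}$, and $|S'|\le n$. By convexity of $x\mapsto\max(x-54,0)^{54}$, there are at least $nk^{54(1-\delta)}$ ways to choose a vertex of $S'$ together with an ordered list of $54$ distinct neighbours. Hence some list $(a_1,\dots,a_{54})$ has at least
\[
\frac{k^{54(1-\delta)}}{n^{53}}\ge k^{1-54/4000-53/400}=k^{0.854}
\]
common neighbours in $S'$.

A common neighbour that is not a transversal is joined to $a_1$ at the common point of $L_{a_1}$ and $L_{a_2}$. There are at most two of these, so Lemma~\ref{lem:determinant} applies.
\end{proof}

Apply Claim~\ref{claim:family} repeatedly, each time removing the family found. We obtain disjoint families $F_1,\dots,F_J$, with
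\[
J\le n/k^{0.518}\le k^{0.4845},
\]
such that the remaining vertices span fewer than $nk^{1-\delta}$ edges. Let $N_j/B_j$ be the centre of $F_j$, with $B_j$ and $N_j$ as in \eqref{eq:centre}.

Call a vertex $a$ \emph{exceptional} if it is attached to two of these families with different centres, or if $\gcd(a,B_j)>P^{1/10}$ for some $j$. By Lemma~\ref{lem:centres}(a) and (b), there are at most $13J^2$ exceptional vertices. We discard four kinds of edges.
\begin{enumerate}
\item Edges with no endpoint in any $F_j$. There are fewer than $nk^{1-\delta}$ of these.
\item Edges that join an element of some $F_j$ to a vertex not attached to $F_j$. By Lemma~\ref{lem:attach} there are at most $nJk^{0.51}\le nk^{0.9945}$ of these.
\item Edges with an exceptional endpoint. There are at most $26kJ^2\le26nk^{0.969}$ of these.
\item Edges at a point that is the centre of some $F_j$. There are at most $nJ$ of these.
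\end{enumerate}
For large $k$, at most $2nk^{1-\delta}$ edges are discarded in total.

Both endpoints of a surviving edge are attached to the same $F_j$, and neither is exceptional. Suppose that two surviving edges at a point $w$ share a vertex. This vertex is not exceptional, so the families belonging to the two edges have the same centre. By Lemma~\ref{lem:centres}(c) this centre is $w$, and so both edges were discarded in (4), a contradiction.

The surviving edges at $w$ therefore form a matching, and there are at most $\mu(w)/2$ of them. Since $\sum_w\mu(w)=kn$, we get
\[
e(\mathcal G)\le\frac{kn}2+2nk^{1-\delta}.
\]
Together with \eqref{eq:edges}, this proves the theorem.
\end{proof}

\section{A single multiple for each element}\label{sec:single}

When $\max A\ge m^{3m}$, Lemma~\ref{lem:lift} lifts all the progressions to the plane at once. We then follow the cell decomposition proof of the Szemer\'edi--Trotter theorem by Clarkson et al.\ \cite{Clarkson}, but use the Katz--Tao inequality inside each cell. We need two published results.

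The first is the sum-difference theorem of Katz and Tao \cite{KatzTao}. It holds for every exponent above the largest root $1.67513\ldots$ of $\alpha^3-4\alpha+2$. See \cite[Sections~1 and~2]{GreenRuzsa} for its translation into a statement about progressions. The version for $\ZZ^2$ follows from that for $\ZZ$ by a generic projection.

\begin{lemma}\label{lem:KT}
Let $\beta:=1.6752$. There are constants $s$ and $K$ such that if a finite set $Y\subseteq\ZZ^2$ contains $s$-term progressions with $n$ distinct common differences, then $n\le K|Y|^\beta$.
\end{lemma}

The second is the cutting lemma; see \cite[Lemma~4.5.3]{Matousek}. A generalized triangle is an intersection of at most three half-planes.

\begin{lemma}\label{lem:cutting}
There is a constant $C$ with the following property. Given $n$ lines and $1<\rho<n$, the plane can be divided into at most $C\rho^2$ generalized triangles, the interior of each of which is met by at most $n/\rho$ of the lines.
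\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Put $k:=\lceil m^{0.2873}\rceil$ and $P:=\max A$. Elements smaller than $P/m$ have at least $m$ multiples in the interval, and can be matched greedily at the end. By Hall's theorem it is therefore enough to prove that $|\Gamma(S)|\ge|S|$ for every $S\subseteq A\cap[P/m,P]$.

Let $n:=|S|$. For $a\in S$ choose $k$ consecutive multiples $L_a=\{x_a+ta:1\le t\le k\}$ of $a$ in the interval, and let $U$ be the union of these sets. Any two of them have at most one common point, so as in \eqref{eq:CS},
\[
|U|\ge\frac{k^2n}{k+n-1}.
\]
This is at least $n$ if $n\le k^2-k+1$. We may therefore assume that $n\ge k^2/2$, in which case also $|U|\ge k^2/2$.

Every coincidence between two progressions is an equation $x_a+ta=x_{a'}+t'a'$. These equations form a linear system in $2n$ unknowns with coefficients at most $k$, and $P/m>(2m)!\,k^{2m}$ for large $m$. By Lemma~\ref{lem:lift} there are progressions $\{X_a+tV_a:1\le t\le k\}$ in $\ZZ^2$, with pairwise independent $V_a$, that satisfy all these coincidences. Their union $Y$ has $|Y|\le|U|$.

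Apply Lemma~\ref{lem:cutting} to the $n$ lines that carry these progressions, with $\rho:=\epsilon k$ for a small constant $\epsilon>0$. Using parallel lines that avoid $Y$, cut the interior of each triangle into convex pieces that contain at most $2|U|/\rho^2$ points of $Y$ each. This can be done with at most $(C+1)\rho^2$ pieces in total. If the line of $a$ meets $\kappa_a$ pieces, then
\[
\sum_{a\in S}\kappa_a\le(C+1)\rho n.
\]

At most $3C\rho^2\le n/2$ of the lines contain a side of a triangle, and we ignore these. Consider any other line, say that of $a$. After each point at which it meets the boundary of a triangle, it enters a new piece. So at most $\kappa_a$ of its $k$ points lie on boundaries.

By convexity, its points in a given piece are consecutive terms of the progression. If there are $\lambda$ of them, they contain $s$-term progressions with the differences $jV_a$ for $1\le j\le\lfloor\lambda/s\rfloor$. Summed over the pieces, the number of these differences is at least
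\[
\frac{k-\kappa_a}{s}-\kappa_a\ge\frac ks-2\kappa_a.
\]
Within one piece, the differences coming from different lines are distinct, because the $V_a$ are pairwise independent. If $\epsilon$ is small enough, applying Lemma~\ref{lem:KT} in each piece gives
\[
\frac{nk}{4s}\le\frac{nk}{2s}-2(C+1)\rho n\le(C+1)\rho^2K\Bigl(\frac{2|U|}{\rho^2}\Bigr)^\beta.
\]
Thus $|U|^\beta\gg nk^{2\beta-1}$. Finally, $0.2873\,(2\beta-1)>\beta-1$, so for large $m$ we obtain
\[
|U|^\beta\ge nm^{\beta-1}\ge n^\beta.\qedhere
\]
\end{proof}

\end{document}
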